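\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CDL}{\mathsf{CDL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Concurrent Dynamic Algebra by Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Furusawa and Struth that the
  axioms of Peleg's concurrent dynamic logic are derivable in concurrent
  dynamic algebras, and that multirelations form such algebras. It rests
  on one restriction law: multiplying an element from the left by a test
  yields the greatest element below it whose domain is below that test.
  This law provides both the lattice of tests and the star axioms. A
  single inequality then reduces antidomain to domain. The derivation
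  needs only one of the three associativity axioms, and it can dispense
  with the left distributivity axiom for antidomain.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{S:introduction}

Peleg's concurrent dynamic logic ($\CDL$)~\cite{Peleg87} adds a parallel
composition of programs to propositional dynamic logic
($\PDL$)~\cite{HKT00}. A run of a program may then end in several states
at once, so programs denote multirelations, which relate states to sets
of states. The sequential composition of multirelations is not
associative, and it distributes over union from one side only.

For $\PDL$, Desharnais, M\"oller and Struth~\cite{DMS06} obtained the
modal operators from a domain operation on a Kleene algebra. Desharnais
and Struth gave one-sorted axioms for domain and antidomain~\cite{DS11}.
Versions for weaker semirings, still associative, have been studied by
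M\"oller~\cite{Moeller07} and by Desharnais and Struth~\cite{DS08}; see
also Guttmann and M\"oller~\cite{GM20} for the boolean algebras which
arise from antidomain.

Furusawa and Struth~\cite{FS14} carried this approach over to $\CDL$.
They introduced two classes of \emph{concurrent dynamic algebras}, the
dp-bi-Kleene and the ap-bi-Kleene algebras. Their main result is that
the diamond axioms of $\CDL$ hold in the first class, that the diamond
and box axioms hold in the second, and that multirelations belong to
both~\cite[Theorems~4--7]{FS14}. Subsequent work derives the domain
axioms from other axiom systems~\cite{FS16}, analyses sequential
composition through liftings~\cite{FKST17}, and proves a variant of
Goldblatt's axioms, which use a different box, sound for concrete
multirelations~\cite{FGS23}. For the two original classes, the closest
earlier derivation known to us remains that of~\cite{FS14}.

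That derivation follows the associative theory. It proves a domain
export law, checks the lattice identities one by one, and reaches star
induction through a demodalisation lemma and a simulation lemma. The
antidomain case takes eight further auxiliary laws. All three
associativity axioms of the algebras are used on the way.

Our contribution is a proof of the same result, for the same algebras,
in which these steps are not needed. It is organised as follows.
\begin{itemize}
\item We verify the axioms for multirelations by reading tests as
  constraints on the witnesses of a composition
  (Theorem~\ref{P:soundness}).
\item We show that $x\le py$ holds for a test $p$ precisely if $x\le y$
  and $d(x)\le p$. This restriction law makes multiplication of tests a
  meet, and it shows that domain preserves the least fixpoint described
  by the star axioms. The diamond axioms follow (Theorem~\ref{P:diamond}).
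\item We reduce antidomain to domain by the inequality
  $d(z)\le d(y)+d(a(y)z)$. The box axioms follow by complementation
  (Theorem~\ref{P:box}).
\end{itemize}
The algebraic proofs use an associativity axiom exactly twice, and it is
the same axiom each time. No result of~\cite{FS14} is assumed.

Several ingredients are known. The restriction law has the least left
preserver law of~\cite{DMS06} as its instance $y=x$, and the adjunction
$d(x)\le p\Leftrightarrow x\le p\top$ (cf.~\cite{FJSZ22}) as its instance
for a greatest element $y=\top$. Transporting least fixpoints along an
adjunction is the idea of fixpoint fusion (cf.~\cite{Backhouse02}), which
is applied to the multirelational model in~\cite{FS14}. The short
calculations for the star-free axioms and the final dualisation are also
those of~\cite{FS14}. Our point is that fusion can be carried out inside
the abstract algebra, without completeness or a greatest element, by
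letting the fixpoint itself take the place of $\top$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Multirelations}\label{S:multirelations}

Fix a set $X$ and let $M(X)$ be the set of \emph{multirelations}, that
is, of subsets of $X\times 2^X$. A pair $(s,A)$ belongs to the
\emph{sequential composition} $R\cdot S$ if it has a \emph{witness}: a
set $B$ and a family $(A_b)_{b\in B}$ with
\begin{equation*}
  (s,B)\in R,\qquad (b,A_b)\in S\ \text{ for all } b\in B,\qquad
  A=\bigcup_{b\in B}A_b.
\end{equation*}
This operation is isotone in both arguments. It preserves all unions in
the first one, since a witness uses exactly one pair of $R$. The
\emph{parallel composition} and its unit are
\begin{equation*}
  R\|S=\{(s,A\cup B)\mid (s,A)\in R,\ (s,B)\in S\},\qquad
  1_\pi=\{(s,\emptyset)\mid s\in X\}.
\end{equation*}
For $P\subseteq X$ let $\widehat P=\{(s,\{s\})\mid s\in P\}$, and let
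$1_\sigma=\widehat X$. With $\dom R=\{s\mid\exists A.\ (s,A)\in R\}$, the
\emph{domain} and \emph{antidomain} of $R$ are
\begin{equation*}
  d(R)=\widehat{\dom R},\qquad a(R)=1_\sigma-d(R).
\end{equation*}
Finally, $R^\ast$ is the least $T$ with $1_\sigma\cup R\cdot T\subseteq T$.
By isotonicity it exists, as the intersection of all such $T$, and it is
the least fixpoint of $T\mapsto 1_\sigma\cup R\cdot T$.

\begin{lemma}\label{P:model}
  Let $R,S\in M(X)$ and $P\subseteq X$.
  \begin{enumerate}
  \item $\widehat P\cdot R=\{(s,A)\in R\mid s\in P\}$ and
    $R\cdot\widehat P=\{(s,A)\in R\mid A\subseteq P\}$.
  \item The two bracketings agree for each of
    $\widehat P\cdot R\cdot S$, $R\cdot\widehat P\cdot S$ and
    $R\cdot S\cdot\widehat P$.
  \item $\dom(R\cdot S)=\dom(R\cdot d(S))$.
  \item $\widehat P\cup R\cdot S\subseteq S$ implies
    $R^\ast\cdot\widehat P\subseteq S$.
  \end{enumerate}
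\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item A witness for $\widehat P\cdot R$ has $s\in P$ and $B=\{s\}$. A
    witness for $R\cdot\widehat P$ has $B\subseteq P$ and $A_b=\{b\}$,
    hence $A=B$.
  \item By (1), either bracketing consists of the pairs $(s,A)$ having a
    witness for $R\cdot S$ with $s\in P$, with $B\subseteq P$ and with
    $A\subseteq P$, respectively. In the last case note that
    $A\subseteq P$ if and only if all $A_b\subseteq P$.
  \item By the Axiom of Choice and (1), both sides consist of the $s$
    such that $(s,B)\in R$ for some $B\subseteq\dom S$.
  \item Let $T=\{(s,A)\mid A\subseteq P\Rightarrow (s,A)\in S\}$. By (1),
    $V\cdot\widehat P\subseteq S\Leftrightarrow V\subseteq T$ for all
    $V\in M(X)$. In particular $T\cdot\widehat P\subseteq S$, so by (2)
    \begin{equation*}
      (1_\sigma\cup R\cdot T)\cdot\widehat P
      =\widehat P\cup R\cdot(T\cdot\widehat P)
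      \subseteq\widehat P\cup R\cdot S\subseteq S.
    \end{equation*}
    Thus $1_\sigma\cup R\cdot T\subseteq T$, whence $R^\ast\subseteq T$
    and $R^\ast\cdot\widehat P\subseteq S$.\qedhere
  \end{enumerate}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Axioms for Concurrent Dynamic Algebras}\label{S:axioms}

This section recalls the algebras of~\cite{FS14} and links them with
multirelations. We write $xy$ for $x\cdot y$ and $1$ for $1_\sigma$.

A \emph{proto-dioid} is a join semilattice $(S,+)$ with order $\le$ and
least element $0$, together with a multiplication and an element $1$
such that
\begin{equation*}
  1x=x=x1,\qquad 0x=0,\qquad (x+y)z=xz+yz,\qquad xy+xz\le x(y+z).
\end{equation*}
Multiplication is therefore isotone in both arguments. We use these laws
without mention.

A \emph{dp-dioid} is a proto-dioid with an operation $d$ which satisfies
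the axioms on the left below. An \emph{ap-dioid} is a proto-dioid with an
operation $a$ which satisfies those on the right.
\begin{align*}
  &\text{(d1)}\quad x\le d(x)x
    &&\text{(a1)}\quad a(x)x=0\\
  &\text{(d2)}\quad d(x)\le 1
    &&\text{(a2)}\quad a(x)+a(a(x))=1\\
  &\text{(d3)}\quad d(xy)=d(x\,d(y))
    &&\text{(a3)}\quad a(xy)=a(x\,a(a(y)))\\
  &\text{(d4)}\quad d(x+y)=d(x)+d(y)
    &&\text{(a4)}\quad a(x)(y+z)=a(x)y+a(x)z\\
  &\text{(d5)}\quad d(0)=0
\end{align*}
The values of $d$, respectively of $a$, are called \emph{tests}. The
letters $p,q,r$ always denote tests. Both kinds of algebra are also
required to satisfy the associativity axioms
\begin{equation*}
  \text{(t1)}\ \ (xy)p=x(yp),\qquad
  \text{(t2)}\ \ (xp)y=x(py),\qquad
  \text{(t3)}\ \ (px)y=p(xy).
\end{equation*}
A \emph{dp-trioid} or \emph{ap-trioid} has in addition an associative and
commutative operation $\|$ with unit $1_\pi$ and annihilator $0$, which
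distributes over $+$ and satisfies
\begin{align*}
  &\text{(c1)}\quad (x\|y)p=(xp)\|(yp),\\
  &\text{(c2)}\quad d(x\|y)=d(x)d(y),\quad\text{respectively}\quad
    a(x\|y)=a(x)+a(y),\\
  &\text{(c3)}\quad p\|q=pq.
\end{align*}
A \emph{dp-Kleene algebra} or \emph{ap-Kleene algebra} is a dp-dioid or
ap-dioid with an operation $^\ast$ such that
\begin{equation*}
  \text{(s1)}\ \ 1+xx^\ast\le x^\ast,\qquad
  \text{(s2)}\ \ p+xy\le y\Rightarrow x^\ast p\le y.
\end{equation*}
With both $\|$ and $^\ast$ one obtains the \emph{dp-bi-Kleene algebras}
and \emph{ap-bi-Kleene algebras}.

\begin{theorem}\label{P:soundness}
  With union as addition and the operations of
  Section~\ref{S:multirelations}, $M(X)$ is a dp-bi-Kleene algebra and an
  ap-bi-Kleene algebra.
\end{theorem}
\begin{proof}
  The tests are the multirelations $\widehat P$.
  Lemma~\ref{P:model}(1) gives the unit laws, (d1), (a1) and (a4). The
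  other proto-dioid laws were noted with the definition of composition.
  Parts (2), (3) and (4) of the lemma give (t1)--(t3), (d3) and (a3), and
  (s2), respectively. Axioms (d2), (d4), (d5), (a2) and (s1) are
  immediate from the definitions.

  Parallel composition inherits its commutative monoid laws from
  $(2^X,\cup,\emptyset)$. It preserves all unions in each argument, as it
  combines one pair from each. Axiom (c1) holds by
  Lemma~\ref{P:model}(1), because $A\cup B\subseteq P$ if and only if
  $A,B\subseteq P$. Finally, (c2) and (c3) follow from
  $\dom(R\|S)=\dom R\cap\dom S$ and
  $\widehat P\|\widehat Q=\widehat{P\cap Q}=\widehat P\cdot\widehat Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Structure of DP-Dioids}\label{S:dp}

In a dp-dioid, $d$ is isotone by (d4), and $d\circ d=d$ by (d3) with
$x=1$. So the tests are the fixpoints of $d$. The following
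\emph{restriction law} is our main tool.

\begin{lemma}\label{P:restriction}
  In every dp-dioid,
  \begin{equation*}
    x\le py\quad\Leftrightarrow\quad x\le y\ \text{ and }\ d(x)\le p.
  \end{equation*}
\end{lemma}
\begin{proof}
  If $x\le py$, then $x\le y$ and
  $d(x)\le d(py)=d(p\,d(y))\le d(p)=p$ by (d2) and (d3). Conversely,
  $x\le d(x)x\le py$ by (d1).
\end{proof}

Thus $py$ is the greatest element below $y$ whose domain is below $p$.
When $y$ is a test, this describes a meet.

\begin{proposition}\label{P:lattice}
  The tests of a dp-dioid $S$ form a distributive lattice $d(S)$ with
  join $+$, meet $\cdot$ and bounds $0$ and $1$.
\end{proposition}
\begin{proof}
  If $x\le 1$, then $x\le d(x)x\le d(x)$. Hence $1$ is a test. So are $0$
  and $p+q$, by (d5) and (d4). By Lemma~\ref{P:restriction},
  \begin{equation*}
    r\le pq\quad\Leftrightarrow\quad r\le q\ \text{ and }\ r\le p.
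  \end{equation*}
  Since $pq\le p,q$, the test $r=d(pq)$ satisfies the right-hand side.
  Therefore $d(pq)\le pq\le d(pq)$. So $pq$ is a test, and the
  equivalence shows that it is the meet of $p$ and $q$. Distributivity is
  the axiom $(p+q)r=pr+qr$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Diamond and Star Axioms of CDL}\label{S:diamond}

The diamond is defined by $\dia{x}y=d(xy)$. By (d3),
$\dia{x}y=\dia{x}d(y)$, so nothing is lost by applying it to tests only.
Each $\dia{x}$ is an isotone map on $d(S)$. We first treat the star-free
axioms.

\begin{lemma}\label{P:starfree}
  Laws (1)--(3) hold in every dp-dioid, and (4) holds in every dp-trioid.
  \begin{enumerate}
  \item $\dia{x+y}p=\dia{x}p+\dia{y}p$,
  \item $\dia{xy}p=\dia{x}\dia{y}p$,
  \item $\dia{p}q=pq$,
  \item $\dia{x\|y}p=\dia{x}p\cdot\dia{y}p$.
  \end{enumerate}
\end{lemma}
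\begin{proof}
  \begin{enumerate}
  \item $d((x+y)p)=d(xp+yp)=d(xp)+d(yp)$ by (d4).
  \item $d((xy)p)=d(x(yp))=d(x\,d(yp))$ by (t1) and (d3).
  \item $d(pq)=pq$ by Proposition~\ref{P:lattice}.
  \item $d((x\|y)p)=d((xp)\|(yp))=d(xp)d(yp)$ by (c1) and (c2).\qedhere
  \end{enumerate}
\end{proof}

Next we turn to the star. To bound the domain of $x^\ast p$ by a test
$q$, we restrict $x^\ast p$ to $q$ and show by induction that nothing has
been removed.

\begin{proposition}\label{P:star}
  In every dp-Kleene algebra, $\dia{x^\ast}p$ is the least test $q$ with
  $p+\dia{x}q\le q$. Moreover $p+\dia{x}\dia{x^\ast}p=\dia{x^\ast}p$.
\end{proposition}
\begin{proof}
  Let $w=x^\ast p$, so that $d(w)=\dia{x^\ast}p$. Consider the isotone
  maps
  \begin{equation*}
    f(y)=p+xy\ \text{ on } S,\qquad g(q)=p+\dia{x}q\ \text{ on } d(S).
  \end{equation*}
  Then $d\circ f=g\circ d$ by (d4) and (d3), and
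  $f(w)=(1+xx^\ast)p\le w$ by (t1) and (s1). Hence
  $g(d(w))=d(f(w))\le d(w)$.

  Now suppose that $g(q)\le q$. Lemma~\ref{P:restriction} gives
  $qw\le w$ and $d(qw)\le q$, so
  \begin{equation*}
    f(qw)\le f(w)\le w,\qquad d(f(qw))=g(d(qw))\le g(q)\le q.
  \end{equation*}
  By the same lemma this means $f(qw)\le qw$. Then $w\le qw$ by (s2),
  and the lemma turns this into $d(w)\le q$.

  Finally, $q=g(d(w))$ satisfies $g(q)\le q$ by isotonicity. Therefore
  $d(w)\le g(d(w))$, which is the missing half of the identity.
\end{proof}

Taking $q=p$ yields the induction axiom. Together with
Lemma~\ref{P:starfree} we have obtained the first half of the main
result.

\begin{theorem}\label{P:diamond}
  Every dp-bi-Kleene algebra satisfies the diamond axioms of $\CDL$,
  namely laws (1)--(4) of Lemma~\ref{P:starfree} and
  \begin{equation*}
    p+\dia{x}\dia{x^\ast}p=\dia{x^\ast}p,\qquad
    \dia{x}p\le p\Rightarrow\dia{x^\ast}p\le p.
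  \end{equation*}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Structure of AP-Dioids}\label{S:ap}

In an ap-dioid put $d=a\circ a$. Axiom (a3) with $x=1$ gives
$a=a\circ d=d\circ a$. So $a$ and $d$ have the same values, and the two
notions of test agree. Of the domain axioms only (d4) needs an argument,
and both of its halves come from one \emph{splitting inequality}.

\begin{lemma}\label{P:splitting}
  Every ap-dioid satisfies (d1), (d2), (d3), (d5) and
  \begin{equation*}
    d(z)\le d(y)+d(a(y)z).
  \end{equation*}
\end{lemma}
\begin{proof}
  By (a2) and (a1), $a(x),d(x)\le 1$ and $x=(a(x)+d(x))x=d(x)x$. Applying
  $a$ to (a3) gives (d3). Further, $a(1)=a(1)1=0$, so $a(0)=1$ by (a2),
  and $d(0)=0$.

  The element $u=a(y)d(z)$ is below $1$, so $u=d(u)u\le d(u)=d(a(y)z)$.
  By (a2), $d(z)=d(y)d(z)+u\le d(y)+d(a(y)z)$.
\end{proof}

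\begin{proposition}\label{P:apdp}
  Every ap-dioid is a dp-dioid whose tests form a boolean algebra with
  complementation $a$. Every ap-trioid is a dp-trioid, and every
  ap-Kleene algebra is a dp-Kleene algebra.
\end{proposition}
\begin{proof}
  If $z\le y$, then $a(y)z\le a(y)y=0$, and splitting gives
  $d(z)\le d(y)$. So $d$ is isotone and $d(x)+d(y)\le d(x+y)$.
  Conversely, $a(y)(x+y)=a(y)x\le x$ by (a4) and (a1), and splitting
  gives $d(x+y)\le d(y)+d(x)$. This proves (d4).

  The tests thus form a distributive lattice by
  Proposition~\ref{P:lattice}. It is boolean because $a(p)p=0$ and
  $a(p)+p=a(p)+d(p)=1$. In an ap-trioid, De Morgan's law yields
  $d(x\|y)=a(a(x)+a(y))=d(x)d(y)$. All remaining axioms are the same for
  the two kinds of algebra.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Box Axioms of CDL}\label{S:box}

In an ap-dioid the box is defined by $[x]y=a(x\,a(y))$. Write $\neg p$
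for $a(p)$. Since $a=a\circ d$, we have $[x]y=[x]d(y)$ and
$[x]p=\neg\dia{x}\neg p$. This leads to the second half of the main
result.

\begin{theorem}\label{P:box}
  Every ap-bi-Kleene algebra satisfies the diamond axioms of
  Theorem~\ref{P:diamond} and the box axioms
  \begin{align*}
    [x+y]p&=[x]p\cdot[y]p, & [x\|y]p&=[x]p+[y]p,\\
    [xy]p&=[x][y]p, & [x^\ast]p&=p\cdot[x][x^\ast]p,\\
    [p]q&=\neg p+q, & p\le[x]p&\Rightarrow p\le[x^\ast]p.
  \end{align*}
\end{theorem}
\begin{proof}
  The diamond axioms hold by Proposition~\ref{P:apdp} and
  Theorem~\ref{P:diamond}. In each of them, replace the test to which the
  diamonds are applied by its complement, and complement both sides. This
  exchanges $+$ with $\cdot$, reverses $\le$, and turns $\dia{x}\neg r$
  into $[x]r$. The results are the six laws displayed.
\end{proof}

As in~\cite{FS14}, the laws without $\|$ and $^\ast$ hold in all
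ap-dioids, those for $\|$ in all ap-trioids, and those for $^\ast$ in all
ap-Kleene algebras. By Theorem~\ref{P:soundness}, all of them hold for
multirelations.

Three formulas are misprinted in Section~12 of the arXiv version
of~\cite{FS14}. The law for $[x\|y]p$ appears there with a product in
place of the sum, and the two unfold laws appear with $1_\sigma$ in place
of the summand or factor $p$. For $x=p=0$ and $y=1$, each of these
variants implies $0=1$. The forms above are the De Morgan duals of the
diamond axioms in Sections~9 and~10 of that article, as intended there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dispensable Axioms}\label{S:dispensable}

The proof of the main result is now complete. It has used fewer axioms
than were available, and a few more lines remove another one.

\begin{proposition}\label{P:dispensable}
  Theorems~\ref{P:diamond} and~\ref{P:box} remain true if (t2), (t3),
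  (c3), (a4) and all axioms for $\|$ other than (c1) and (c2) are
  dropped.
\end{proposition}
\begin{proof}
  Of these axioms, Sections~\ref{S:dp}--\ref{S:box} use only (a4), and
  only to show $d(x+y)\le d(y)+d(x)$. Without it we still have
  Lemma~\ref{P:splitting} and isotonicity of $d$, which suffice for the
  proof of Lemma~\ref{P:restriction}.

  Let $v=a(x)(a(y)(x+y))$. By restriction, $d(v)\le a(x)$,
  $d(v)\le a(y)$ and $v\le x+y$. So $d(v)x=0$ by (a1), and $x=a(v)x$ by
  (a2). Likewise $y=a(v)y$. Hence $v\le x+y\le a(v)(x+y)$, and
  restriction gives $d(v)\le a(v)$. Thus $v=d(v)v\le a(v)v=0$. Splitting
  twice now yields
  \begin{equation*}
    d(x+y)\le d(y)+d(a(y)(x+y))\le d(y)+d(x)+d(v)=d(y)+d(x).\qedhere
  \end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}\label{S:conclusion}

We have derived the axioms of $\CDL$ in concurrent dynamic algebras from
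the restriction law and the splitting inequality, neither of which
involves associativity. Axiom (t1) enters only to rebracket $(xy)p$ in
Lemma~\ref{P:starfree} and $(xx^\ast)p$ in Proposition~\ref{P:star}.

The argument for the star is not tied to iteration. It shows that, if
$f$ is an isotone map on a dp-dioid with least pre-fixpoint $w$, and $g$
is an isotone map on its tests with $d\circ f=g\circ d$, then $d(w)$ is
the least pre-fixpoint of $g$. It may therefore be of use for recursive
programs beyond the star.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Backhouse02}
R.~Backhouse. Galois connections and fixed point calculus. In
\emph{Algebraic and Coalgebraic Methods in the Mathematics of Program
  Construction}, LNCS 2297. Springer, 2002.

\bibitem{DMS06}
J.~Desharnais, B.~M\"oller and G.~Struth. Kleene algebra with domain.
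\emph{ACM Transactions on Computational Logic}, 7(4):798--833, 2006.

\bibitem{DS08}
J.~Desharnais and G.~Struth. Domain axioms for a family of
near-semirings. In \emph{AMAST 2008}, LNCS 5140. Springer, 2008.

\bibitem{DS11}
J.~Desharnais and G.~Struth. Internal axioms for domain semirings.
\emph{Science of Computer Programming}, 76(3):181--203, 2011.

\bibitem{FJSZ22}
U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski. Domain
semirings united. \emph{Acta Cybernetica}, 25:575--583, 2022.

\bibitem{FGS23}
H.~Furusawa, W.~Guttmann and G.~Struth. Modal algebra of multirelations.
arXiv:2305.11346, 2023.

\bibitem{FKST17}
H.~Furusawa, Y.~Kawahara, G.~Struth and N.~Tsumagari. Kleisli, Parikh and
Peleg compositions and liftings for multirelations. \emph{Journal of
  Logical and Algebraic Methods in Programming}, 90:84--101, 2017.

\bibitem{FS14}
H.~Furusawa and G.~Struth. Concurrent dynamic algebra. arXiv:1407.5819,
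July 2014. Journal version in \emph{ACM Transactions on Computational
  Logic}, 16(4):30, 2015. Our references and comparisons are to the arXiv
version.

\bibitem{FS16}
H.~Furusawa and G.~Struth. Taming multirelations. \emph{ACM Transactions
  on Computational Logic}, 17(4):28, 2016.

\bibitem{GM20}
W.~Guttmann and B.~M\"oller. A hierarchy of algebras for Boolean subsets.
\emph{Archive of Formal Proofs}, 2020.

\bibitem{HKT00}
D.~Harel, D.~Kozen and J.~Tiuryn. \emph{Dynamic Logic}. MIT Press, 2000.

\bibitem{Moeller07}
B.~M\"oller. Kleene getting lazy. \emph{Science of Computer Programming},
65(2):195--214, 2007.

\bibitem{Peleg87}
D.~Peleg. Concurrent dynamic logic. \emph{Journal of the ACM},
34(2):450--479, 1987.

\end{thebibliography}

\end{document}
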